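\documentclass[twoside,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Virial expansions beyond condensation]
{A converse of the Lee--Yang theorem and virial expansions beyond condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a lattice gas on $\Z^d$, $d\geq 3$, whose nearest neighbour couplings are attractive, bounded, stationary and ergodic. We prove a converse of the circle theorem: every sufficiently regular density on the unit circle which increases from $z=1$ to $z=-1$ is the density of zeros of such a gas. In particular, every subcritical isotherm of the van der Waals lattice gas, Maxwell's rule included, is the exact isotherm of a nearest neighbour system, whose pressure therefore continues analytically through a first order transition. Moreover, every real sequence of at most exponential growth is the sequence of virial coefficients of a gas which condenses at any prescribed small density. The same holds for the square-well gas in $\R^3$ confined to a suitable porous medium.
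\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A gas compressed at low temperature eventually condenses, and it is an old question whether the point where this happens can be read from its behaviour at low density. The theory of Mayer \cite{MM} describes that behaviour by a power series in the activity and by one in the density, the {\it virial expansion}. Both converge near the origin (see \cite{LP1} and \cite{R}), and Pulvirenti and Tsagkarogiannis \cite{PT} obtained the second directly from a cluster expansion in the canonical ensemble. Mayer expected condensation to show up as a singularity of these series. A series may, however, continue beyond the point where it ceases to represent the pressure. This was illustrated by Ford with an artificial partition function (see \cite{UF}, Section III.4, and \cite{BM}), and it happens in the theory of van der Waals, which is exact in the limit of forces of infinite range \cite{LP2}.

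For forces of finite range, Andreev \cite{A} and Fisher \cite{F} argued that large droplets of liquid produce an {\it essential singularity} at the condensation point. Isakov \cite{I} proved this for the Ising model at low temperature. Friedli and Pfister extended it to two-phase models of Pirogov--Sinai type \cite{FP1} and to Kac potentials of large but finite range \cite{FP2}. Analytic continuation through condensation is accordingly regarded as an artefact of the infinite range; see \cite{J} and \cite{Mc} for discussions of the question in the continuum.

In this paper we show that a finite range does not force the singularity, even for a ferromagnet with bounded nearest neighbour couplings, if the couplings are translation invariant in law rather than constant. We do so by solving an inverse problem. By the theorem of Lee and Yang \cite{LY} the equation of state of such a system is determined by a distribution of zeros on the unit circle, and we construct a system for every prescribed density of zeros which is regular and increasing. Since the van der Waals gas has a density of this kind, its isotherms are obtained exactly, with no limit in the range. We also find that, in this class of systems, the convergence of the virial expansion near the origin is the {\it only} constraint on its coefficients, and that all the coefficients together do not determine the condensation density.

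The systems which we construct do contain droplets, and these do produce Isakov's singularity. They also contain finite clusters of all sizes, which produce a singularity of the kind discovered by Griffiths \cite{G}. The two can be made to cancel identically. The difficulty is one of sign: the frequencies of the clusters have to solve a linear equation exactly, and they have to be non-negative. As we shall see in Section~\ref{sec5}, this is possible because the zeros of suitable clusters can be moved rigidly along the circle, and because the equation is nearly self-similar at $z=1$.

Earlier constructions of systems with unusual or prescribed pressure, such as \cite{FF} and \cite{KQ}, rely on many-body interactions of infinite range. Ours has limitations of a different kind. The medium is built for one given isotherm, it consists of layers which do not interact with each other, and it is not periodic. Whether a translation invariant pair potential of finite range can have an analytic continuation through condensation is a question which we do not settle.

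\bigskip

\section{The model and the result}\label{sec2}

By a {\it medium} we mean a stationary and ergodic family of random couplings $J_e\in[0,J]$, indexed by the nearest neighbour edges $e$ of $\Z^d$. The inverse temperature is absorbed in the couplings. A configuration in a box $\La\subset\Z^d$ is the set $X\subset\La$ of occupied sites, and its energy is
\be\label{H}
H_\La(X):=\sum_{e\in\partial X}J_e=-2\sum_{e\subset X}J_e+\sum_{x\in X}\ \sum_{e:\,x\in e\subset\La}J_e,
\ee
where $\partial X$ is the set of edges in $\La$ with exactly one endpoint in $X$. Thus the particles attract each other and feel a bounded external potential; in spin variables this is the Ising ferromagnet with couplings $J_e/2$. The {\it canonical} and {\it grand canonical partition functions} are
\be
Z_{\La,N}:=\sum_{|X|=N}e^{-H_\La(X)},\qquad \Xi_\La(z):=\sum_{N}z^NZ_{\La,N}.
\ee
Along the cubes $\La=[-L,L]^d$ we define the {\it pressure} and the {\it free energy} by
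\be\label{limits}
p(z):=\lim_{L\to\infty}\frac{\log\Xi_\La(z)}{|\La|},\qquad
f(\rho):=-\lim_{L\to\infty,\ N/|\La|\to\rho}\frac{\log Z_{\La,N}}{|\La|}.
\ee
Since the couplings are bounded, the usual subdivision into cubes and the ergodic theorem show that these limits exist almost surely and in mean, that they are not random, and that $f(\rho)=\sup_{z>0}\{\rho\log z-p(z)\}$.

The polynomial $\Xi_\La$ is monic and all its zeros lie on the unit circle \cite{LY}. Given an even continuous function $g$ on $[-\pi,\pi]$ with mean value one, the pressure which corresponds to the density of zeros $g$ is therefore
\be\label{pg}
p_g(z):=\int_{-\pi}^{\pi}\log|z-e^{i\theta}|\,g(\theta)\,\frac{d\theta}{2\pi},\qquad z>0.
\ee
It satisfies $p_g(z)=\log z+p_g(1/z)$, and for $z<1$ the particle density $\rho(z):=zp_g'(z)$ is related to the Fourier series of $g$ by
\be\label{fourier}
\rho(z)=\sum_{n\geq1}r_nz^n\quad\Longleftrightarrow\quad g(\theta)\sim1-2\sum_{n\geq1}r_n\cos n\theta .
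\ee
Hence at $z=1$ the density jumps from $\rho_0:=(1-g(0))/2$ to $1-\rho_0$. If $g(0)>0$ the free energy is constant on $[\rho_0,1-\rho_0]$, and we say that the gas {\it condenses at} $\rho_0$. Our main result is:

\begin{thm}\label{thm1}
There is an absolute constant $C_0$ with the following property. Let $d\geq3$, $0<\kappa<1$ and $J\geq C_0+2\log(1/\kappa)$. Let $g\geq0$ be an even Lipschitz function on $[-\pi,\pi]$ with mean value one, such that
\be\label{hyp}
\kappa\sin\theta\leq g'(\theta)\leq\theta/\kappa\qquad\text{for almost all }\theta\in(0,\pi).
\ee
Then there is a medium on $\Z^d$ with couplings in $[0,J]$ for which
\be\label{main}
p(z)=p_g(z)\qquad\text{for all }z>0.
\ee
Moreover, the empirical distribution of the zeros of $\Xi_\La$ converges almost surely to $g(\theta)\,d\theta/2\pi$.
\end{thm}

The first consequence concerns the van der Waals (or Curie--Weiss) lattice gas, whose subcritical isotherms correspond to $a>2$ below.

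\begin{coro}\label{cor1}
For every $d\geq 3$ and $a>2$ there is a medium whose free energy is the convex envelope of
\be\label{vdw}
f_a(\rho):=\rho\log\rho+(1-\rho)\log(1-\rho)+a\rho(1-\rho).
\ee
Its virial expansion is that of $p=-\log(1-\rho)-a\rho^2$, which converges for all $|\rho|<1$, and its activity expansion converges beyond the transition point $z=1$.
\end{coro}

The second is a converse of the convergence theorems of \cite{LP1} and \cite{PT}. As in those papers, $\beta_n$ denote the irreducible coefficients of Mayer, so that the virial expansion is $p=\rho-\sum_{n\geq1}\frac{n}{n+1}\beta_n\rho^{n+1}$.

\begin{coro}\label{cor2}
Let $d\geq3$ and let $(\beta_n)_{n\geq1}$ be any real sequence with $\sup_n|\beta_n|^{1/n}<\infty$. For every sufficiently small $\rho_0>0$ there are a medium and a constant $c$ such that
\be\label{virial}
f(\rho)=\rho(\log\rho-1)+c\rho-\sum_{n\geq1}\frac{\beta_n}{n+1}\rho^{n+1},\qquad 0<\rho\leq\rho_0,
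\ee
and the gas condenses at $\rho_0$. If all the $\beta_n$ vanish, every $\rho_0\in(0,\frac12)$ is allowed.
\end{coro}

In the last case the ideal gas law holds exactly up to the moment of condensation. Neither the lattice nor the variation of the pair interaction from place to place is essential for these results. Consider particles in $\R^3$ at inverse temperature $\beta$ with the {\it square-well} potential of range $R>1$: $V(x)=\infty$ for $|x|\leq1$, $V(x)=-1$ for $1<|x|<R$ and $V(x)=0$ otherwise.

\begin{thm}\label{thm2}
For every $R>1$ there is $n_0>0$ such that the following holds. Let $g$ and $\kappa$ be as in Theorem~\ref{thm1} and let $\beta\geq2C_0+4\log(1/\kappa)$. Then there are $v>0$ and a stationary ergodic union of balls $\Omega\subset\R^3$ such that the pressure of the square-well gas confined to $\Omega$, at activity $z$, equals $\beta^{-1}n_0\,p_g(vz)$ for all $z>0$.
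\end{thm}

To prove Theorem~\ref{thm1} we first control in Section~\ref{sec3} the homogeneous planar gas at complex activity, by means of the cluster expansion for abstract polymer models. In Section~\ref{sec4} we build finite clusters, which we call cells, and compute their zeros. In Section~\ref{sec5} we write $g$ as a mixture of the densities of zeros of the plane and of the cells, which gives \eqref{main} and Corollary~\ref{cor2}; the passage to the continuum is made in Subsection~\ref{sec5.1}. Last, in an appendix we check \eqref{hyp} for the van der Waals gas and so prove Corollary~\ref{cor1}.

Throughout we put
\[
\la:=e^{-J},
\]
we assume $\la$ to be smaller than a suitable absolute constant, and we denote by $C$ absolute constants which may change from line to line.

\bigskip

\section{Cluster expansion in the closed unit disc}\label{sec3}

In this section all couplings are equal to $J$ and the dimension is two. The method is the standard one of Pirogov--Sinai theory, which has been applied to zeros of partition functions in \cite{BBCK}. We give the details because we need free boundary conditions with a single pinned site.

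An {\it abstract polymer model} is a finite set of polymers with a symmetric relation $\nsim$ of incompatibility, every polymer being incompatible with itself. Given weights $\zeta$, its partition function is the sum of $\prod_i\zeta(A_i)$ over all collections $\{A_i\}$ of pairwise compatible polymers. We write its logarithm formally as $\sum_Ic_I\zeta^I$, where $I$ runs over the multi-indices and $\zeta^I:=\prod_A\zeta(A)^{I(A)}$. We use the following theorem (see \cite{KP}, \cite{BZ} and \cite{PT}, Theorem 3.1).

\begin{thm}[Cluster Expansion]\label{thm3}
Let $\omega$ and $a$ be non-negative functions of the polymers such that $\omega e^{a}\leq\frac12$ and $\sum_{A\nsim A'}\omega(A)e^{a(A)}\leq\frac12a(A')$ for every $A'$. Then for every $A$
\be\label{KP}
\sum_{I:\,I(A)\geq1}|c_I|\,\omega^I\leq2\,\omega(A)e^{a(A)},
\ee
and for all complex weights with $|\zeta|\leq\omega$ the partition function equals $\exp\sum_Ic_I\zeta^I$.
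\end{thm}

Let $Q\subset\Z^2$ be a rectangle whose sides have ratio at most $2$, and let $P\subset Q$ be either one corner site or the set of all sites on the boundary of $Q$. We call $U\subset Q\setminus P$ {\it admissible} if $Q\setminus U$ is connected, and we put
\be
Z(U;z):=\sum_{X\subset U}z^{|X|}\la^{|\partial X|},\qquad D:=z\frac{d}{dz},
\ee
where $\partial X$ refers to the edges in $Q$.

\begin{lemma}\label{lem1}
For every admissible $U$ the polynomial $Z(U;z)$ has no zeros in $|z|\leq1$, and there
\be\label{der}
|D^j\log Z(U;z)|\leq C\la|U|^j,\qquad j=1,2,3.
\ee
If $P$ is the whole boundary, the right hand side can be replaced by $C\la|U|$.
\end{lemma}

{\it Proof.}
For $A\subset Q$ let $\bar A$ be the union of the closed unit squares centred at the sites of $A$, and let $A^c:=Q\setminus A$. A {\it droplet} is a non-empty set $A\subset Q\setminus P$ such that $\bar A$ is connected and $A^c$ is connected in the lattice. Its {\it curve} $\ga(A):=\bar A\cap\overline{A^c}$ consists of $|\partial A|$ unit segments and determines $A$. We denote by $A^\circ$ the set of sites of $A$ without neighbours in $A^c$; it is admissible and strictly smaller than $A$. We use two classical topological properties of the rectangle $\bar Q$. If it is the union of two closed connected sets, then their intersection is connected; hence $\ga(A)$ is connected. If finitely many disjoint closed subsets have connected complements, then so has their union.

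Given $X\subset U$, let $E$ be the connected component of $Q\setminus X$ which contains $Q\setminus U$. The components of $\overline{E^c}$ are of the form $\bar A_i$, with droplets $A_i\subset U$, and $X=\bigcup_i(A_i\setminus Y_i)$ with $Y_i\subset A_i^\circ$. By the second property, every family of droplets $A_i\subset U$ with disjoint $\bar A_i$, together with arbitrary $Y_i\subset A_i^\circ$, arises in this way from exactly one $X$. Since $\partial X$ is the disjoint union of the sets $\partial A_i$ and $\partial Y_i$,
\be\label{ext}
Z(U;z)=\sum_{\{A_i\}}\prod_i\la^{|\partial A_i|}z^{|A_i|}Z(A_i^\circ;1/z).
\ee

We argue by induction on $|U|$, the case $U=\emptyset$ being trivial. The hypothesis is that for all smaller admissible $U'$ there are no zeros in $|z|\leq1$ and that $|D^j\log Z(U';z)|\leq|U'|^j$ there, for $j=1,2,3$. Then for every droplet $A\subset U$ the weight
\be
\zeta(A):=\la^{|\partial A|}\,\frac{z^{|A|}Z(A^\circ;1/z)}{Z(A^\circ;z)}
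\ee
is holomorphic in a neighbourhood of the closed disc. For $z=e^{i\theta}$ it equals $\la^{|\partial A|}e^{i\Phi(\theta)}$, where $\Phi(\theta):=|A|\theta-2\im\log Z(A^\circ;e^{i\theta})$ satisfies $|\Phi^{(j)}|\leq3|A|^j$ for $j=1,2,3$. By the maximum principle,
\be\label{wder}
|D^j\zeta(A)|\leq(4|A|)^j\la^{|\partial A|},\qquad|z|\leq1,\quad j=0,1,2,3.
\ee
Iterating \eqref{ext} we see that $Z(U;z)$ is the partition function of the droplets in $U$ with weights $\zeta$, where $A$ and $B$ are compatible if $\bar A\cap\bar B=\emptyset$, or $B\subset A^\circ$, or $A\subset B^\circ$.

Droplets with disjoint curves are compatible. Indeed, in this case the connected set $\ga(A)$ misses one of the sets $\bar B$, $\overline{B^c}$, and this one, being connected, misses one of $\bar A$, $\overline{A^c}$. Since $A^c$ and $B^c$ both contain $P$, one of the three alternatives above must hold. Now a curve with $n$ segments has at most $2n$ vertices, and at most $16^n$ such curves pass through a given vertex. Hence for small $\la$ Theorem~\ref{thm3} applies with $\omega(A)=(e\la)^{|\partial A|}$ and $a(A)=|\partial A|$, and $Z(U;z)\neq0$ for $|z|\leq1$.

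Let $\|I\|:=\sum_AI(A)|\partial A|$. By \eqref{wder} and the Leibniz rule,
\[
|D^j\zeta^I|\leq\Big(4\sum_AI(A)|A|\Big)^j\la^{\|I\|}\leq C(e\la)^{\|I\|}\max_{A:\,I(A)\geq1}|A|^j,
\]
so that \eqref{KP} gives
\be\label{sumA}
|D^j\log Z(U;z)|\leq C\sum_{A\subset U}|A|^j(e^2\la)^{|\partial A|}
=C\sum_{x\in U}\ \sum_{A:\,x\in A\subset U}|A|^{j-1}(e^2\la)^{|\partial A|}.
\ee
Let $x\in A$ and $|\partial A|=n$, so that $\ga(A)$ lies in a square of side $n$. If $P$ is the whole boundary, then $A$ lies in the same square, and in particular $|A|\leq n^2$. If $P$ is a corner, then $\ga(A)$ is within distance $Cn$ of $x$ or of $P$. This is obvious if $n$ is at least the shorter side of $Q$; otherwise the complement of the square in $\bar Q$ is connected and cannot contain both $x$ and $P$. In both cases there are at most $Cn^216^n$ such droplets. Bounding $|A|$ in \eqref{sumA} by $|U|$, or by $n^2$ when $P$ is the whole boundary, we get the two estimates of the lemma. For $C\la\leq1$ they close the induction.\qed

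\medskip

We draw two consequences. Let $p_J$ be the pressure of the plane $\Z^2$ with all couplings equal to $J$.

\begin{coro}\label{cor3}
We have $p_J=p_{g_J}$, where $g_J$ is even, has mean value one and satisfies
\be\label{gJ}
|g_J(\theta)-1|\leq C\la,\qquad|g_J(\theta)-g_J(0)|\leq C\la\,\theta^2.
\ee
\end{coro}

{\it Proof.}
We apply Lemma~\ref{lem1} to large squares $Q$, with $P$ the boundary and $U=Q\setminus P$. By Vitali's theorem $p_J$ extends holomorphically to $|z|<1$, and $\rho_J:=Dp_J$, $D\rho_J$ and $D^2\rho_J$ are bounded there by $C\la$. Thus $\rho_J$ and $D\rho_J$ extend to Lipschitz functions on the closed disc. The function $g_J(\theta):=1-2\re\rho_J(e^{i\theta})$ is even and its derivative has Lipschitz constant $C\la$, whence \eqref{gJ}. By \eqref{fourier} $p_J=p_{g_J}$ for $z\leq1$, and the symmetry between particles and holes gives the same for $z\geq1$.\qed

\medskip

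For $k\geq0$ let $Q_k$ be a rectangle with sides $2^{\lfloor k/2\rfloor}$ and $2^{\lceil k/2\rceil}$, hence with $2^k$ sites, and call one of its corners the {\it root}. Let $Z_k(z)$ be the partition function of $Q_k$ with the root empty. It has degree $2^k-1$ and $Z_k(0)=1$. By the same symmetry the partition function with the root occupied is the monic polynomial $Z_k^*(z):=z^{2^k}Z_k(1/z)$. On the circle
\be\label{Theta}
\frac{Z_k^*(e^{i\theta})}{Z_k(e^{i\theta})}=e^{i\Theta_k(\theta)},\qquad
\Theta_k(\theta):=2^k\theta-2\im\log Z_k(e^{i\theta}).
\ee
The function $\Theta_k$ is odd, it increases by $2^k\cdot2\pi$ over a period, and $\Theta_0(\theta)=\theta$. From \eqref{der} with $j=1$ we obtain the second consequence, which is uniform in $k$:
\be\label{rigid}
|2^{-k}\Theta_k'(\theta)-1|\leq C\la .
\ee
In this sense $Q_k$ behaves like a single site with activity $z^{2^k}$.

\bigskip

\section{The cells and their zeros}\label{sec4}

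We start with a plaquette whose sites are numbered $1,2,3,4$ in cyclic order. Let
\be
\eta:=\arcsin\la,\qquad\phi:=\frac\pi2+\eta,\qquad s_0:=\frac\pi4+2\eta,
\ee
so that $\cos\phi=-\la$. For $s\in[s_0,\pi]$ we give the plaquette the couplings $J_{41}=0$ and
\be\label{plaq}
\begin{aligned}
&J_{23}=0,\qquad e^{-J_{12}}=e^{-J_{34}}=-\cos s,&&\text{if }\phi\leq s\leq\pi,\\
&J_{23}=J,\qquad e^{-J_{12}}=e^{-J_{34}}=\frac{\sin(s-\phi/2)}{\sin(\phi/2)},&&\text{if }s_0\leq s<\phi .
\end{aligned}
\ee
All of them belong to $[0,J]$; in the second case this follows from $3\eta/2\leq s-\phi/2<\phi/2$. Let $P_s(x)$ be the partition function of the plaquette at activity $x$.

\begin{lemma}\label{lem2}
If $s\geq\phi$ the zeros of $P_s$ are $e^{\pm is}$, each of them double. If $s<\phi$ they are $e^{\pm is}$ and $e^{\pm i(s+\pi-\phi)}$.
\end{lemma}

{\it Proof.}
In the first case $P_s(x)=(1-2x\cos s+x^2)^2$. In the second let $a:=e^{-J_{12}}$. After summing over site $1$, site $2$ has weight $W_0=1+ax$ if it is empty and $W_1=x(x+a)$ if it is occupied, and likewise for sites $4$ and $3$. Hence
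\[
P_s=W_0^2+2\la W_0W_1+W_1^2=(W_1-e^{i\phi}W_0)(W_1-e^{-i\phi}W_0).
\]
The first factor is $x^2-a(e^{i\phi}-1)x-e^{i\phi}$. Its zeros are $e^{is}$ and $-e^{i(\phi-s)}$, because their product is $-e^{i\phi}$ and their sum is $2ie^{i\phi/2}\sin(s-\phi/2)=a(e^{i\phi}-1)$. The zeros of the second factor are the conjugates.\qed

\medskip

The {\it cell} of type $(k,s)$ is a rectangle made of four reflected copies of $Q_k$, placed in such a way that their roots form the central plaquette. The couplings are equal to $J$ inside each copy, they are given by \eqref{plaq} on the central plaquette, and they vanish on the remaining edges. Summing first over all sites other than the roots, we find that the partition function of the cell is
\be\label{cell}
\Xi_{k,s}=Z_k^4\,P_s(Z_k^*/Z_k)=\prod_{t}\big(Z_k^*-e^{it}Z_k\big),
\ee
where $e^{it}$ runs over the four zeros of $P_s$. Each factor is monic of degree $2^k$, so by \eqref{Theta} and \eqref{rigid} its zeros are exactly the $2^k$ points $e^{i\theta}$ with $\Theta_k(\theta)\equiv t$ modulo $2\pi$. We denote by $p_{k,s}:=2^{-k-2}\log\Xi_{k,s}$ the pressure of the cell.

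Next we average over $s$. Given a bounded measurable function $\psi$ on $[s_0,\pi]$, extended by zero, let $\psi^\sharp$ be the even and $2\pi$-periodic function such that
\be\label{sharp}
\psi^\sharp(t):=\psi(t)+\psi(t-\pi+\phi),\qquad0\leq t\leq\pi,
\ee
and let
\be\label{Lk}
L_k\psi(\theta):=2^{-k}\,\Theta_k'(\theta)\,\psi^\sharp(\Theta_k(\theta)).
\ee
Note that the second term in \eqref{sharp} vanishes for $t<3\pi/4$, and that it involves only the values of $\psi$ on $[s_0,\phi]$.

\begin{lemma}\label{lem3}
If $\psi\geq0$, there is a positive measure $\nu$ on $[s_0,\pi]$, with total mass $\int_{-\pi}^\pi L_k\psi\,d\theta/2\pi$, such that for all positive $z\neq1$
\be\label{mix}
\int p_{k,s}(z)\,\nu(ds)=\int_{-\pi}^{\pi}\log|z-e^{i\theta}|\,L_k\psi(\theta)\,\frac{d\theta}{2\pi}.
\ee
\end{lemma}

{\it Proof.}
Let $F(t)$ be the average of $\log|z-e^{i\theta}|$ over the $2^k$ solutions of $\Theta_k(\theta)\equiv t$; it is an even function of $t$. By \eqref{cell} and Lemma~\ref{lem2}, $p_{k,s}$ equals $F(s)$ for $s\geq\phi$ and $\frac12[F(s)+F(s+\pi-\phi)]$ for $s<\phi$. With the change of variables $t=\Theta_k(\theta)$ the right hand side of \eqref{mix} becomes
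\[
\frac1\pi\int_0^\pi F(t)\psi^\sharp(t)\,dt=\frac2\pi\int_{s_0}^{\phi}p_{k,s}\,\psi(s)\,ds+\frac1\pi\int_\phi^\pi p_{k,s}\,\psi(s)\,ds,
\]
which defines $\nu$. The same computation with the logarithm replaced by $1$ gives its mass.\qed

\bigskip

\section{Decomposition of the density, proof of \eqref{main}}\label{sec5}

In view of Corollary~\ref{cor3} and Lemma~\ref{lem3} we look for a representation
\be\label{dec}
g=\alpha\,g_J+\sum_{k\geq0}L_k\psi_k,\qquad\alpha\geq0,\quad\psi_k\geq0.
\ee
All the functions are even, so it is enough to work on $(0,\pi]$. We measure errors against
\[
w(\theta):=1-\cos\theta,
\]
which is comparable to $\theta^2$. The first lemma represents an increasing function up to a small error. The second represents exactly every function close to $w$, however irregular, and it will absorb both that error and the singularity of $g_J$.

\begin{lemma}\label{lem4}
Let $h$ be a Lipschitz function on $[0,\pi]$ with $h(0)=0$ and $0\leq h'(\theta)\leq M\theta$. Then there are bounded functions $\chi_k\geq0$ such that
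\be
\Big|h-\sum_{k\geq0}L_k\chi_k\Big|\leq CM\la\,w .
\ee
\end{lemma}

{\it Proof.}
Let $H_k$ be the even and $2\pi$-periodic function which vanishes on $[0,\pi/2]$ and is given on $[\pi/2,\pi]$ by
\[
H_k(t):=h(2^{-k}t)-h(2^{-k}(\pi-t)).
\]
It is non-negative because $h$ is non-decreasing, and its Lipschitz constant is at most $\pi M4^{-k}$. If $d_k(\theta)$ is the distance of $\theta$ from $2^{-k}\cdot2\pi\Z$, then $H_k(2^k\theta)=h(d_k(\theta))-h(d_{k+1}(\theta))$. The sum over $k$ telescopes and gives
\be\label{tele}
h(\theta)=\sum_{k\geq0}H_k(2^k\theta),\qquad0\leq\theta\leq\pi.
\ee
We let $\chi_k$ be equal to $H_k$ on $(\phi,\pi]$ and to zero elsewhere. The second term in \eqref{sharp} then vanishes, and $|\chi_k^\sharp-H_k|\leq\pi M4^{-k}\eta$. By \eqref{rigid} we have $|\Theta_k(\theta)-2^k\theta|\leq C\la2^k\theta$, and therefore
\[
|L_k\chi_k(\theta)-H_k(2^k\theta)|\leq CM\la\,4^{-k}(1+2^k\theta).
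\]
Both terms on the left vanish if $2^k\theta\leq1$. The sum of the right hand side over the remaining $k$ is at most $CM\la\theta^2$, and the lemma follows from \eqref{tele}.\qed

\begin{lemma}\label{lem5}
Let $u$ be a measurable function on $(0,\pi]$ with $|u-w|\leq w/20$. Then there are bounded functions $\psi_k\geq0$ such that $u=\sum_{k\geq0}L_k\psi_k$.
\end{lemma}

{\it Proof.}
We take as unknown the density $y$ of those zeros which, in their own cell, are closest to $z=1$. Let $\theta_k:=\Theta_k^{-1}(s_0)$, so that $\theta_k=2^{-k}\frac\pi4(1+O(\la))$ by \eqref{rigid}. The intervals
\[
I_0:=[s_0,\pi],\qquad I_k:=[\theta_k,\theta_{k-1}),\quad k\geq1,
\]
form a partition of $(0,\pi]$, and $\Theta_k(I_k)\subset[s_0,3\pi/4)$ for $k\geq1$. Given a measurable function $y$ with $\|y\|:=\sup|y|/w<\infty$, we define $\psi_k$ to be zero outside $\Theta_k(I_k)$ and such that
\[
2^{-k}\,\Theta_k'(\theta)\,\psi_k(\Theta_k(\theta))=y(\theta),\qquad\theta\in I_k .
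\]
By \eqref{sharp} and \eqref{Lk}, on $(0,\pi]$ we have $L_k\psi_k=y\mathbf 1_{I_k}+T_ky$, where $T_k$ is linear and preserves positivity. With $T:=\sum_kT_k$, our task is to find $y\geq0$ with
\be\label{eq}
y+Ty=u.
\ee

We claim that $Tw\leq\frac9{10}w$. By the remark after \eqref{Lk}, $T_kw(\theta)=0$ unless $\Theta_k(\theta)\geq3\pi/4$, and $T_0w\leq w(\phi)$. For $k\geq1$ the two terms in \eqref{sharp} have disjoint supports, so \eqref{rigid} gives $T_kw\leq(1+C\la)\,w(\theta_{k-1})$. Put $x_k:=2^{-k}\pi/2$. Since $w(\theta)/\theta^2$ is decreasing, in both cases
\[
T_kw\leq(1+C\la)\,w(x_k).
\]
Given $\theta$, let $j$ be the least index with $\Theta_j(\theta)\geq3\pi/4$. Then $\theta\geq(1-C\la)\frac32x_j$, and hence
\be\label{ratio}
\frac{Tw(\theta)}{w(\theta)}\leq(1+C\la)\,\frac{\sum_{k\geq j}w(x_k)}{w(3x_j/2)}.
\ee
We use $\frac{x^2}{2}(1-\frac{x^2}{12})\leq w(x)\leq\frac{x^2}{2}$. For $j=0$ the numerator on the right is at most $1+\pi^2/24<1.412$ and the denominator is $1+1/\sqrt2>1.707$. For $j\geq1$ the numerator is at most $\frac23x_j^2$ and the denominator is at least $0.99\,x_j^2$. In both cases the quotient is less than $5/6$, which proves the claim for small $\la$.

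Thus $T$ has norm at most $9/10$ with respect to $\|\cdot\|$, and \eqref{eq} is solved by
\[
y=\sum_{n\geq0}(-T)^nu=\sum_{n\geq0}T^{2n}(u-Tu).
\]
This is non-negative, because $u-Tu\geq\big(\frac{19}{20}-\frac{21}{20}\cdot\frac9{10}\big)w\geq0$.\qed

\bigskip

{\it Proof of \eqref{main}.}
By \eqref{hyp} the function $h:=g-g(0)-\kappa w$ satisfies the assumptions of Lemma~\ref{lem4} with $M=1/\kappa$; let $\chi_k$ be the corresponding functions. Since $g$ is increasing on $[0,\pi]$ and has mean value one, $0\leq g(0)\leq1$. Hence $\alpha:=g(0)/g_J(0)$ belongs to $[0,2]$ by \eqref{gJ}. We put
\[
u:=\frac1\kappa\Big(g-\alpha g_J-\sum_kL_k\chi_k\Big)
=w+\frac1\kappa\Big(h-\sum_kL_k\chi_k\Big)-\frac\alpha\kappa\big(g_J-g_J(0)\big).
\]
By Lemma~\ref{lem4} and \eqref{gJ}, $|u-w|\leq C\la\kappa^{-2}w$, which is at most $w/20$ if $C_0$ is large enough. Applying Lemma~\ref{lem5} to $u$ we obtain \eqref{dec}.

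Let $\nu_k$ be the measures which Lemma~\ref{lem3} associates with the functions $\psi_k$ in \eqref{dec}. Taking mean values in \eqref{dec} we get $\alpha+\sum_k\nu_k([s_0,\pi])=1$, so we can define a random {\it layer}, i.e., a family of couplings on $\Z^2$, as follows. With probability $\alpha$ all couplings are equal to $J$. With probability $\nu_k(ds)$ the plane is tiled periodically by cells of type $(k,s)$, with zero couplings between different cells, and the tiling is shifted by a vector chosen uniformly in one cell. The law of the layer is invariant under the translations of $\Z^2$.

We place independent layers on the planes $\Z^2\times\{x\}$, $x\in\Z^{d-2}$, and set the couplings between different planes equal to zero. This medium is stationary, and it is ergodic already under the translations in the third direction. Its partition function is the product of those of the layers. By the convergence in mean in \eqref{limits}, dominated convergence, Corollary~\ref{cor3}, Lemma~\ref{lem3} and \eqref{dec},
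\be\label{final}
p(z)=\alpha\,p_J(z)+\sum_{k\geq0}\int p_{k,s}(z)\,\nu_k(ds)=p_g(z)
\ee
for $z\neq1$, and by continuity also for $z=1$.

Finally, almost surely every weak limit point of the distributions of zeros is a measure on the circle, invariant under conjugation, whose logarithmic potential on $(0,1)$ is $p_g$. This determines its Fourier coefficients, and concludes the proof of Theorem~\ref{thm1}.\qed

\medskip

Note that, when $g(0)>0$ and $J$ is large, the first term in \eqref{final} has no analytic continuation from $z<1$ through $z=1$, by Isakov's theorem. If $g$ is analytic the sum has one. This is the cancellation announced in the introduction.

\medskip

{\it Proof of Corollary~\ref{cor2}.}
The function $\xi(\rho):=\rho\exp(-\sum_n\beta_n\rho^n)$ is analytic near the origin, with inverse $\rho=\sum_{n\geq1}b_n\xi^n$, where $b_1=1$. Given a small $\rho_0>0$ let $t:=\xi(\rho_0)$ and
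\[
g(\theta):=1-2\sum_{n\geq1}b_nt^n\cos n\theta .
\]
Since $|\sin n\theta|\leq n\sin\theta$ on $[0,\pi]$, for small $t$ we have
\[
|g'(\theta)-2t\sin\theta|\leq2\sin\theta\sum_{n\geq2}n^2|b_n|t^n\leq t\sin\theta .
\]
Hence \eqref{hyp} holds with $\kappa=t$, and $g(0)=1-2\rho_0>0$. The gas given by Theorem~\ref{thm1} condenses at $\rho_0$, and by \eqref{fourier} its density satisfies $\xi(\rho(z))=tz$ for $z<1$. Thus $f'(\rho)=\log\xi(\rho)-\log t$ for $\rho<\rho_0$, which is \eqref{virial} with $c=-\log t$. If all the $\beta_n$ vanish, $g=1-2\rho_0\cos\theta$ satisfies the assumptions with $\kappa=2\rho_0$ for every $\rho_0<1/2$.\qed

\bigskip

\subsection{The square-well gas}\label{sec5.1}

We turn the sites of the medium into small spherical pores. The volumes of the pores will reproduce the external potential in \eqref{H}, and their distances the couplings.

\medskip

{\it Proof of Theorem~\ref{thm2}.}
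We fix $b$ with $1<b<R<\sqrt2\,b$, and then $r\in(0,\frac12)$ so small that
\[
1<b-2r,\qquad b+2r<R<\sqrt2\,b-2r .
\]
A ball of radius at most $r$ contains at most one particle. Particles in two such balls have energy $-1$ if the centres are at distance $b$, and energy $0$ if they are at distance at least $\sqrt2\,b$. We take the medium constructed above with $d=3$ and $J=\beta/2$, let $v$ be the volume of a ball of radius $r$, and assign to each site $x$ a ball of volume $v\prod_{e\ni x}e^{-J_e}$.

For a homogeneous layer we centre the balls on a horizontal square lattice of spacing $b$. For a cell we put the four roots on a vertical line, in the order $1,2,3,4$, and realize each copy of $Q_k$ as a horizontal array of spacing $b$. Seen from their roots, the first and the third copy extend into the quadrant where both horizontal coordinates are non-negative, and the other two into the opposite quadrant. The distances between consecutive roots will belong to $[b,2b]$. Then two sites of different copies are at distance at least $\sqrt2\,b$, unless they are consecutive roots.

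The roots $2$ and $3$ are put at distance $b$ if $J_{23}=J$, and at distance $2b$ if $J_{23}=0$. For the roots $1$ and $2$, the average of $e^{-\beta V}$ over the two balls varies continuously from $e^{2J}$ to $1$ as their distance goes from $b$ to $2b$. We choose the smallest distance at which it equals $e^{2J_{12}}$, and we do the same for the roots $3$ and $4$. The pairs $12$ and $34$ are the only ones whose interaction depends on the positions inside the balls, and they are disjoint. Therefore the integrals over the positions factorize, and the weight of the configurations which occupy a given set $X$ of balls is exactly
\[
\prod_{x\in X}\Big(vz\prod_{e\ni x}e^{-J_e}\Big)\prod_{e\subset X}e^{2J_e},
\]
as in \eqref{H} at activity $vz$.

Within a layer we repeat the cell with $b$ times its lattice periods, so that different cells are at horizontal distance at least $2b$. We stack the layers with vertical period $10b$. Last, we translate the whole union of balls by a vector chosen uniformly in $[0,b]^2\times[0,10b]$. The resulting set $\Omega$ is stationary and ergodic, with $n_0:=1/(10b^3)$ balls per unit volume. The balls near the boundary of a large cube contribute only a surface term, so the theorem follows from \eqref{final}.\qed

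\bigskip

\section{Appendix: the zeros of the van der Waals gas}

The density of zeros in mean field theory is classical (see e.g. \cite{KG}). Here we derive the properties which are needed for Corollary~\ref{cor1}. In terms of $m:=1-2\rho$, the relation $\log z=f_a'(\rho)$ reads
\be
z(m)=\frac{1-m}{1+m}\,e^{am}.
\ee
For $m=u+iv$ with $u>0$, the inequality $|z(m)|<1$ is equivalent to
\be\label{dom}
v^2<2u\coth(au)-1-u^2=\Big(u-\tanh\frac{au}2\Big)\Big(\coth\frac{au}2-u\Big).
\ee
Since $a>2$, the first factor has a unique positive zero $u_-<1$, and the second has a unique positive zero $u_+>1$. Thus \eqref{dom} defines a Jordan domain $G$, symmetric about the real axis, which it meets in $(u_-,u_+)$. On its boundary $|z(m)|=1$, and inside it $z(m)$ has only the simple zero $m=1$. Hence $z(m)$ maps $G$ conformally onto the unit disc. Since $z'(1)<0$, the lower half of $G$ corresponds to the upper half of the disc.

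The logarithmic derivative
\[
F(m):=\frac{z'(m)}{z(m)}=a-\frac{2}{1-m^2}
\]
vanishes only at $\pm\sqrt{1-2/a}$. These points lie outside the closure of $G$, by Rolle's theorem, because $z(0)=z(u_-)=1$. The inverse function $m(z)$ is therefore holomorphic in a disc of radius larger than one. We put
\[
g(\theta):=\re m(e^{i\theta}).
\]
This function is even, analytic and positive, with mean value $m(0)=1$ and with $g(0)=u_-$. Along the circle $dm/d\theta=i/F(m)$, so that
\be
g'(\theta)=\frac{\im F(m)}{|F(m)|^2}=\frac{-4uv}{|1-m^2|^2\,|F(m)|^2}.
\ee
Here $v<0$ for $0<\theta<\pi$, and $v$ has simple zeros at $\theta=0$ and $\theta=\pi$, where $dm/d\theta$ is imaginary and non-zero. It follows that $g'(\theta)/\sin\theta$ lies between two positive constants, which gives \eqref{hyp}.

By \eqref{fourier}, the gas which Theorem~\ref{thm1} associates with $g$ has density $\rho(z)=(1-m(z))/2$ for $z<1$, so its activity expansion converges beyond $z=1$. Its free energy satisfies $f'=f_a'$, hence $f=f_a$, up to $\rho_0=(1-u_-)/2$. It is symmetric about $\rho=1/2$ and constant on $[\rho_0,1-\rho_0]$. As $\rho_0$ and $1-\rho_0$ are the two minimum points of $f_a$, the function $f$ is the convex envelope of \eqref{vdw}, and Corollary~\ref{cor1} is proved.\qed

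\end{document}
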